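\documentclass[reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[ruled,vlined]{algorithm2e}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{definition}[thm]{Definition}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Bi}{\mathrm{Bi}}
\newcommand{\hd}{\mathrm{hd}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}

\begin{document}

\title{Sharp thresholds for bounded-width refutations of random $k$-SAT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how many clauses a random $k$-CNF formula on $n$ variables needs before it can be refuted by local consistency, deriving only clauses with at most $w$ literals. For all fixed $w\ge k\ge 3$ we prove that there is a sharp threshold and determine its location, which for $k=3$ is $\frac{n^2}{3(w-1)\ln n}$. The same threshold governs tree-like resolution with Horton--Strahler number $w$, and clause learning with learned clauses of size $w-1$. In this range of densities we also determine the resolution width and the clause space up to an additive constant depending only on $k$.

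\medskip
\noindent 2020 Mathematics Subject Classification: Primary 68Q87; Secondary 03F20, 60C05.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation and history}

A basic way of showing that a formula is unsatisfiable is to inspect a few variables at a time, record all short clauses which can be deduced, and repeat until a contradiction appears. If $K$ variables are inspected and the recorded clauses have at most $w$ literals, this is the \emph{$(w,K)$-consistency algorithm}. For fixed $w$ and $K$ it runs in polynomial time. By the work of Feder and Vardi~\cite{FV}, it is as strong as any sound Datalog program with derived predicates of arity at most $w$ and at most $K$ variables per rule. It subsumes resolution of width $w$ and, for suitable $K$, the $w$-th level of the lookahead hierarchy of Kullmann~\cite{Kullmann}. The first two levels of this hierarchy are unit propagation and failed literal elimination, and the least level which refutes a formula is called its \emph{hardness}. Formal definitions are given in Section~\ref{sec:definitions}.

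We study these procedures on the random formula $F_k(n,m)$, which contains each of the $2^k\binom nk$ clauses of size $k$ on $n$ variables independently with probability $p=m/\big(2^k\binom nk\big)$. We say that an event holds \emph{whp} if its probability is $1-o(1)$ as $n\to\infty$. A linear number of clauses makes $F_k(n,m)$ unsatisfiable whp, but Chv\'atal and Szemer\'edi~\cite{CS} proved that for $k\ge3$ its resolution refutations are then exponentially long. Refutation becomes easier as clauses are added, and for $k=3$ the following bounds are known.

\begin{thm}[Ben-Sasson, Galesi~\cite{BG}; Beame, Karp, Pitassi, Saks~\cite{BKPS}]\label{thm:known}
Let $\eps>0$ be fixed and let $\Delta$ be at least a sufficiently large constant. Then whp $F_3(n,\Delta n)$
\begin{enumerate}[(i)]
\item requires resolution clause space $\Omega(n/\Delta^{1+\eps})$;
\item has a tree-like resolution refutation of size $2^{O(n/\Delta)}n^{O(1)}$.
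\end{enumerate}
\end{thm}

Clause space exceeds hardness by at most one, so by (i) the hardness is unbounded when $m=n^{2-\eps}$. By (ii) there are refutations of polynomial size when $m$ has order $n^2/\ln n$, but this gives only a logarithmic bound on hardness, width and space (see also Zito~\cite{Zito}). Bounded hardness suffices when $m$ is a large multiple of $n^2$, since fixing one variable then leaves an unsatisfiable random $2$-CNF formula.

Lower bounds on the width of random formulas were proved by Ben-Sasson and Wigderson~\cite{BW}, and Atserias~\cite{Atserias04} showed that no Datalog program certifies the unsatisfiability of sparse random $3$-CNF formulas. In~\cite{Atserias05} he asked at which densities a simple sufficient condition for unsatisfiability can hold whp. For first-order conditions he showed that $n^{2+\eps}$ clauses suffice, whereas $n^{2-\eps}$ do not if $\eps$ is irrational. For Datalog, bounded width and bounded hardness, we know of no published result which determines even the order of magnitude of the threshold. (Spectral methods, which are of a different nature, need only $O(n^{3/2})$ clauses~\cite{FO}.)

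\subsection{Main theorem}

We determine the threshold, including the leading constant, for every level of the consistency and lookahead hierarchies. For $\lambda>0$ let
\[
m_k(\lambda):=\frac{2^{k-1}}{k(k-1)}\left(\frac{(k-2)^2}{(k-1)\,\lambda\ln n}\right)^{k-2}n^{k-1},
\qquad\text{so that}\qquad m_3(\lambda)=\frac{n^2}{3\lambda\ln n}.
\]

\begin{thm}\label{thm:main}
Let $w\ge k\ge3$, $K\ge w+k-1$ and $0<\eps<1$ be fixed.
\begin{enumerate}[(i)]
\item If $m\le(1-\eps)\,m_k(w-1)$, then whp the $(w,K)$-consistency algorithm does not refute $F_k(n,m)$.
\item If $m\ge(1+\eps)\,m_k(w-1)$, then whp $F_k(n,m)$ has hardness at most $w$, and is therefore refuted by the $(w,K)$-consistency algorithm.
\end{enumerate}
\end{thm}

Thus the threshold does not depend on $K$, and the strongest Datalog program of arity $w$ has the same threshold as plain lookahead of level $w$. We can also fix the density and read off the usual complexity measures.

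\begin{cor}\label{cor:measures}
Let $k\ge3$, let $\lambda>k-1$ be a constant which is not an integer, and put $w=\lceil\lambda\rceil+1$. If $m=(1+o(1))m_k(\lambda)$, then whp the following hold for $F_k(n,m)$.
\begin{enumerate}[(i)]
\item Its hardness is exactly $w$.
\item It can be refuted by learning clauses of size at most $w-1$, but not by learning clauses of size at most $w-2$.
\item Its resolution width lies between $w$ and $w+k-2$, and its clause space lies between $w-k+1$ and $w+1$.
\end{enumerate}
\end{cor}

\subsection{Proof strategy}

We first explain the constant heuristically. Let $m=m_k(\lambda)$. Once $t$ literals have been set, each further literal creates about $(t/T)^{k-2}$ unit clauses on average, for some $T=\Theta(\ln n)$. Unit propagation therefore has a bottleneck at size $T$: it tends to die out before this point and to reach a contradiction after it. The probability of getting through is $n^{-\lambda+o(1)}$. A variable on which to branch can be chosen in about $n$ ways, so each such choice can pay for one unit of the exponent $\lambda$. Lookahead of level $w$ makes $w-1$ nested choices before propagating, which suggests that it succeeds when $\lambda<w-1$.

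The subcritical case is the harder one, because a refutation is not confined to a single propagation. It may reuse clauses, and it may branch on any number of variables provided that it eliminates them again. We show that the eliminated variables give no advantage. Each must be paid for by a clause all of whose variables had already been encountered, and the improbability of such a clause cancels the choice of the variable.

Several ingredients come from earlier work. Attaching a minimal implying subformula to each clause of a refutation is the method of~\cite{BW}, and we use the theory of minimally unsatisfiable formulas~\cite{AL,DDK,KB}. Bottlenecks of logarithmic size were analysed for propagation connectivity by Coja-Oghlan, Onsj\"o and Watanabe~\cite{COW}, for contagious sets by Feige, Krivelevich and Reichman~\cite{FKR} and by Angel and Kolesnik~\cite{AK}, and for jigsaw percolation by Bollob\'as, Riordan, Slivken and Smith~\cite{BRSS} and by Cooley, Kapetanopoulos and Makai~\cite{CKM}. From these papers we take the comparison with a branching process of increasing mean, and the device of making many growth attempts while discarding what each of them has used.

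\subsection{The refutation procedures}\label{sec:definitions}

A \emph{clause} is a set of literals on distinct variables, read as a disjunction, and $\square$ is the empty clause. A \emph{formula} $G$ is a finite family of clauses, with repetitions allowed. We write $|G|$ for its number of clauses, and $V(\cdot)$ for the set of variables of a formula or of a set of literals. For a set $P$ of literals let $\ol P=\{\ol\ell:\ell\in P\}$.

An \emph{assignment} is a set $\alpha$ of literals with $\alpha\cap\ol\alpha=\emptyset$, regarded as true. The formula $G|_\alpha$ arises from $G$ by removing the clauses which meet $\alpha$ and deleting the literals of $\ol\alpha$ from the others. We abbreviate $G|_{\{\ell\}}$ to $G|_\ell$.

\medskip
\begin{algorithm}[H]
\SetAlgoLined
\textbf{Input:} A formula $G$.\\
Set $\mathcal D=G$.\\
\While{some clause $C\notin\mathcal D$ with $|C|\le w$ is implied by clauses of $\mathcal D$ which together involve at most $K$ variables}{
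Add $C$ to $\mathcal D$.
}
\textbf{Output:} $\mathcal D$.
\caption{{\sc $(w,K)$-Consistency}}
\end{algorithm}
\medskip

The algorithm \emph{refutes} $G$ if its output contains $\square$.

The \emph{hardness} $\hd(G)$ is $\infty$ if $G$ is satisfiable and $0$ if $\square\in G$. Otherwise
\begin{equation}\label{eq:hardness}
\hd(G):=\min_\ell\,\max\big\{\hd(G|_\ell)+1,\ \hd(G|_{\ol\ell})\big\},
\end{equation}
where $\ell$ ranges over the literals on $V(G)$. This is the least Horton--Strahler number of a tree-like resolution refutation of $G$, and the tree-like clause space of $G$ equals $\hd(G)+1$. Hardness does not increase when clauses are added or when an assignment is applied. These facts can be found in~\cite{BK,Kullmann}.

Finally, $G$ is \emph{refuted by learning clauses of size at most $u$} if there is a sequence $C_1,\dots,C_N=\square$ of clauses of size at most $u$ such that, for each $i$, unit propagation from $\ol{C_i}$ in $G\cup\{C_1,\dots,C_{i-1}\}$ falsifies a clause.

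\subsection{Paper overview}

In Section~\ref{sec:prel} we fix the parameters, compare the refutation procedures and deduce Corollary~\ref{cor:measures}. The two parts of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:sub} and~\ref{sec:super}, which are independent of each other. Section~\ref{sec:concluding} describes what remains open.

\section{Preliminaries}\label{sec:prel}

The properties in Theorem~\ref{thm:main} are monotone, so we may assume that $m=m_k(\lambda)$ for a constant $\lambda$, where $\lambda>w-1$ in the subcritical case and $0<\lambda<w-1$ in the supercritical case. We write $F=F_k(n,m)$ and $L=\ln n$. Implicit constants may depend on $k,w,K$ and $\lambda$, and $n$ is always assumed to be large.

Define $T$ and $\mu_t$ by
\begin{equation}\label{eq:mu}
\mu_t:=2np\,\frac{t^{k-2}}{(k-2)!}=\left(\frac tT\right)^{k-2}.
\end{equation}
Let $\psi(y)=y-1-\ln y$, and put
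\[
f(y):=\psi\big(\min\{y,1\}^{k-2}\big),\qquad I(\theta):=\int_0^\theta f(y)\,dy.
\]
The function $f$ is non-increasing, positive on $(0,1)$ and zero on $[1,\infty)$, and $I(1)=(k-2)^2/(k-1)$. Substituting the value of $m$ gives
\begin{equation}\label{eq:barrier}
T\,I(1)=(1+o(1))\lambda L\qquad\text{and}\qquad p=\Theta\left(\frac1{nL^{k-2}}\right).
\end{equation}
We need the Chernoff bound only in the form
\begin{equation}\label{eq:chernoff}
\pr[X\le\EE X/2]\le e^{-\EE X/8}
\end{equation}
for a binomial random variable $X$ (see~\cite{JLR}).

The following simulations are standard. We give the proof because the exact parameters matter.

\begin{prop}\label{prop:simulation}
Let $w\ge k$, and let $G$ be a formula whose clauses have size $k$.
\begin{enumerate}[(a)]
\item If $\hd(G)\le w$, then $G$ is refuted by $(w,w+k-1)$-consistency, by resolution of width $w+k-2$, and by learning clauses of size at most $w-1$.
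\item If $G$ is refuted by learning clauses of size at most $w-1$, then it is refuted by $(w,2w)$-consistency.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Let $1\le h\le w$, and let $\rho\subseteq\alpha$ be assignments with $|\rho|\le w-h$ and $\hd(G|_\alpha)\le h$. We show by induction on the number of unassigned variables that the clause $\ol\rho$ can be derived from $G$ and the hypotheses $\ol\rho\cup\{a\}$ for $a\in\alpha\setminus\rho$. The case $\alpha=\emptyset$, $h=w$ then gives a refutation.

If $\alpha$ falsifies a clause $C\in G$, then $\ol\rho$ follows from $C$ and the hypotheses with $\ol a\in C$. Otherwise let $\ell$ attain the minimum in~\eqref{eq:hardness} for $G|_\alpha$. We first derive $\ol\rho\cup\{\ol\ell\}$. If $h=1$, it follows in the same way from a clause $C\in G$ falsified by $\alpha\cup\{\ell\}$. If $h\ge2$, we weaken the hypotheses and apply induction to $(\rho\cup\{\ell\},\alpha\cup\{\ell\},h-1)$. We then apply induction to $(\rho,\alpha\cup\{\ol\ell\},h)$.

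All derived clauses have size at most $w$, and each inference involves at most $w+k-1$ variables. Up to weakening, an inference is a sequence of resolution steps starting from $C$, whose resolvents have size at most $|\rho|+k-1\le w+k-2$. For the last assertion, learn each clause $\ol\rho$ when it is derived. Throughout the recursion, unit propagation from $\rho$ using $G$ and the learned clauses recovers $\alpha$, so each of these learning steps is valid.

(b) To obtain a learned clause $C$, derive $C\cup\{a\}$ for each literal $a$ propagated from $\ol C$ in turn, and finally $C$. Each inference involves only the variables of $C$ and those of one clause of size at most $w$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:measures}]
We have $w-2<\lambda<w-1$ and $w-1\ge k$. By Theorem~\ref{thm:main}, whp the hardness is at most $w$ and $(w-1,2w)$-consistency fails. Since this algorithm simulates resolution of width $w-1$, Proposition~\ref{prop:simulation} gives everything except the bounds on clause space. Clause space is at most tree-like clause space, which is $w+1$. Atserias and Dalmau~\cite{AD} proved that a $k$-CNF formula of resolution width $u$ has clause space at least $u-k+1$.
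\end{proof}

\section{Subcritical case: Proof of Theorem~\ref{thm:main}(i)}\label{sec:sub}

\subsection{Outline}

We will show inductively that each derived clause is implied by a subformula of $F$ which can be uncovered by a bounded number of unit propagations, each starting from $o(L)$ literals. Whp no such subformula is unsatisfiable, so $\square$ is never derived.

Since $\lambda>w-1$, we can fix $0<\theta<1$ with
\begin{equation}\label{eq:theta}
\lambda\,\frac{I(\theta)}{I(1)}>w-1.
\end{equation}
Throughout this section let
\[
t_0:=\lfloor\theta T\rfloor,\qquad g:=\left\lceil\frac{L}{\sqrt{\ln L}}\right\rceil,\qquad R:=3^K2^{w-1}.
\]
We define the propagations in Section~\ref{sec:runs} and state three lemmas in Section~\ref{sec:statements}. These are proved in Sections~\ref{sec:cover}--\ref{sec:sparse}, after some auxiliary results in Section~\ref{sec:aux}. The induction is carried out in Section~\ref{sec:subproof}.

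\subsection{The propagation process}\label{sec:runs}

A set $P$ of literals, which may contain complementary pairs, \emph{reaches} a clause $C$ if $|C\setminus\ol P|\le1$. A \emph{script} is a pair $(A,J)$, where $A$ is a set of at most $g$ literals, called \emph{seeds}, and $J$ is a subset of $\{1,\dots,t_0+g\}$ of size at most $g$. The following variant of unit propagation ignores conflicts, and skips the propagation steps indexed by $J$. All unspecified orders are lexicographic.

\medskip
\begin{algorithm}[H]
\SetAlgoLined
\textbf{Input:} The formula $F$ and a script $(A,J)$.\\
Start a list $\ell_1,\ell_2,\dots$ with the literals of $A$, and set $t=1$.\\
\While{the list has at least $t$ entries}{
\ForEach{possible clause $C$ of size $k$ reached by $\{\ell_1,\dots,\ell_t\}$ but not by $\{\ell_1,\dots,\ell_{t-1}\}$, beginning with those whose variables all occur in the list}{
Examine $C$. If $C\in F$, then $C$ is \emph{found}.\\
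If $C$ is found and has a literal $\ell$ whose variable is not in the list, then $C$ \emph{proposes} $\ell$. If this is the $j$-th proposal, reject it when $j\in J$, and append $\ell$ to the list otherwise.\\
If the list has $t_0$ entries, stop.
}
Proceed to step $t+1$.
}
\textbf{Output:} The clauses found.
\caption{{\sc The Run of a Script}}
\end{algorithm}
\medskip

A run is \emph{long} if its list reaches $t_0$ entries, and \emph{short} otherwise. A short run finds every clause of $F$ reached by its final list. In any run there are at most $t_0+g$ proposals, and the clauses found involve at most $t_0+g$ variables.

\subsection{Traceable subformulas}\label{sec:statements}

The \emph{deficiency} of a formula $G$ is $\delta(G):=|G|-|V(G)|$. We say that a script is \emph{based in} a set of variables if this set contains the variables of all its seeds.

\begin{definition}
A subformula $U\subseteq F$ is \emph{traceable} if there are at most $R$ scripts based in $V(U)$ whose runs together find every clause of $U$.
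\end{definition}

The next lemma is the one which determines the constant in the threshold.

\begin{lem}\label{lem:trace}
Whp every traceable $U\subseteq F$ has the following properties.
\begin{enumerate}[(a)]
\item $\delta(U)\le0$.
\item If $\delta(U)\ge-(w-1)$, then every script based in $V(U)$ has a short run.
\end{enumerate}
\end{lem}

To construct scripts we use the following deterministic notion.

\begin{definition}
A \emph{cascade} in a formula $G$ is a set $P$ of literals on $V(G)$ together with a set $A\subseteq P$ of \emph{seeds}, such that $P\setminus A$ has an ordering $a_1,\dots,a_s$ with the following properties for each $i$:
\begin{itemize}
\item $\ol{a_i}\notin P$;
\item some clause of $G$, called the \emph{reason} for $a_i$, consists of $a_i$ and negations of literals in $A\cup\{a_1,\dots,a_{i-1}\}$.
\end{itemize}
A collection of cascades \emph{covers} $G$ if each clause of $G$ is reached by at least one of them.
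\end{definition}

By the first property, different literals have different reasons.

A formula is \emph{minimally unsatisfiable}, or \emph{MU}, if it is unsatisfiable and all its proper subformulas are satisfiable. The \emph{incidence graph} of $G$ joins each clause to its variables. Let $\nu(G)$ be the largest number of cycles in this graph of which no two share a clause. Deleting clauses or literals does not increase $\nu$.

\begin{lem}\label{lem:cover}
Every MU formula $Y$ is covered by at most $2^{\delta(Y)-1}$ cascades, each with at most $2\nu(Y)+\delta(Y)-1$ seeds.
\end{lem}

The number of seeds is kept small by a crude first moment bound.

\begin{lem}\label{lem:sparse}
Whp every $G\subseteq F$ with $|G|\le(2R+2)T$ has the following properties.
\begin{enumerate}[(a)]
\item $\delta(G)\le g/2$.
\item If $\delta(G)\ge-w$, then $\nu(G)\le g/5$.
\end{enumerate}
\end{lem}

\subsection{Auxiliary results}\label{sec:aux}

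The facts in this section belong to the standard theory of MU formulas; see~\cite{AL,DDK,KB} and the account in~\cite{KZ}. We quote one of them and prove the others in the form that we need.

An \emph{autarky} of $G$ is a non-empty assignment to variables of $G$ which satisfies every clause containing one of these variables. An MU formula has no autarky, since the remaining clauses could be satisfied independently of it. In particular, each of its variables occurs with both signs. Let $\Gamma_G(N)$ be the family of clauses of $G$ which contain a variable of $N$.

\begin{prop}\label{prop:hall}
Let $N\subseteq V(G)$, and suppose that $G$ has no autarky with all its variables in $N$. Then $|\Gamma_G(N')|>|N'|$ for every non-empty $N'\subseteq N$, and every proper subformula $G'$ of $G$ satisfies
\begin{equation}\label{eq:hall}
|G'|-|V(G')\cap N|<|G|-|N|.
\end{equation}
\end{prop}

\begin{proof}
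Suppose that $N'\subseteq N$ is a minimal non-empty set with $|\Gamma_G(N')|\le|N'|$. By minimality, and since each variable of $N$ occurs in $G$, equality holds and $N'$ satisfies Hall's condition. Hence $N'$ can be matched perfectly to $\Gamma_G(N')$. Setting each variable so as to satisfy its partner gives an autarky, a contradiction.

For~\eqref{eq:hall}, let $N'=N\setminus V(G')$. No clause of $\Gamma_G(N')$ lies in $G'$, so $|G|-|G'|>|N'|$. This also holds when $N'$ is empty.
\end{proof}

Taking $N=V(Y)$ and $G'=\emptyset$ gives Tarsi's lemma~\cite{AL}: every MU formula $Y$ has $\delta(Y)\ge1$. The result that we quote concerns the case of equality.

\begin{thm}[Davydov, Davydova, Kleine B\"uning~\cite{DDK}]\label{thm:ddk}
Every MU formula of deficiency $1$, other than $\{\square\}$, has a variable which occurs exactly once with each sign.
\end{thm}

Suppose that a literal $y$ occurs in exactly one clause $C\cup\{y\}$ of an MU formula $Y$. Let $D_1\cup\{\ol y\},\dots,D_s\cup\{\ol y\}$ be the clauses containing $\ol y$. To \emph{eliminate} $y$ is to replace these $s+1$ clauses by $C\cup D_1,\dots,C\cup D_s$. A subfamily of the resulting family $Y'$ is satisfiable if and only if the corresponding subfamily of $Y$, together with $C\cup\{y\}$, is satisfiable. Therefore $Y'$ is MU, and in particular no $C\cup D_i$ contains a complementary pair. As $s\ge1$, exactly one variable has disappeared, so $\delta(Y')=\delta(Y)$.

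\begin{prop}\label{prop:split}
Let $Y\ne\{\square\}$ be an MU formula.
\begin{enumerate}[(a)]
\item If $\delta(Y)=1$, then there are a variable $x$ and a partition $Y=Y_0\cup Y_1$ with $V(Y_0)\cap V(Y_1)=\{x\}$, such that $x$ occurs only positively in $Y_0$ and only negatively in $Y_1$, and both $Y_0|_{\ol x}$ and $Y_1|_x$ are MU of deficiency $1$.
\item If $\delta(Y)\ge2$, then there is a variable $x\in V(Y)$ such that all MU subformulas of $Y|_x$ and of $Y|_{\ol x}$ have deficiency at most $\delta(Y)-1$.
\end{enumerate}
\end{prop}

\begin{proof}
Both parts are proved by induction on $|V(Y)|$.

(a) Eliminate a variable $y$ given by Theorem~\ref{thm:ddk} to obtain $Y'$. If $Y'=\{\square\}$, take $x=y$. Otherwise take the variable $x$ and the partition for $Y'$, and replace the new clause by its two parents within its part. The conditions on variables and signs persist, and the deficiencies are unchanged. The formulas $Y_0|_{\ol x}$ and $Y_1|_x$ are unsatisfiable, because the parents imply the clause that they replace. They are MU because $Y$ is.

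(b) Let $\ell\in\{x,\ol x\}$, where $x$ is still to be chosen. We write an MU subformula of $Y|_\ell$ as $Z|_\ell$, where $Z\subseteq Y$ and no clause of $Z$ contains $\ell$.

Suppose first that some literal $y$ occurs exactly once in $Y$. Eliminate it to obtain $Y'$, and let $x$ be the variable given by induction for $Y'$. If the variable of $y$ does not occur in $Z$, then $Z|_\ell$ is a subformula of $Y'|_\ell$. Otherwise $y$ occurs exactly once in $Z|_\ell$, and eliminating it gives an MU subformula of $Y'|_\ell$ with the same deficiency. In both cases $\delta(Z|_\ell)\le\delta(Y')-1=\delta(Y)-1$.

Now suppose that every literal on $V(Y)$ occurs at least twice, and choose $x$ arbitrarily. Let $N=V(Y)\setminus(V(Z)\cup\{x\})$. Then
\[
\delta(Z|_\ell)=\delta(Y)-|Y\setminus Z|+|N|+1,
\]
so it suffices to show that $|Y\setminus Z|\ge|N|+2$. If $N=\emptyset$, this holds because at least two clauses contain $\ell$. Otherwise $\Gamma_Y(N)\subseteq Y\setminus Z$, and by Proposition~\ref{prop:hall} we only need to exclude the case $|\Gamma_Y(N)|=|N|+1$.

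In that case, delete all literals on variables outside $N$ from the clauses of $\Gamma_Y(N)$. The resulting formula $G$ has deficiency $1$. It has no autarky, as this would be an autarky of $Y$, and so it is unsatisfiable. By~\eqref{eq:hall} its proper subformulas have deficiency at most $0$, so none of them is MU. Hence $G$ is MU. By Theorem~\ref{thm:ddk}, some variable of $N$ occurs once with each sign in $G$, and therefore in $Y$, which is a contradiction.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}\label{sec:cover}

We first show by induction on $|V(Y)|$ that if $\delta(Y)=1$, then $Y$ is covered by one cascade with at most $2\max\{\nu(Y)-1,0\}$ seeds. For $Y=\{\square\}$ we take the empty cascade.

If $Y$ has a unit clause $\{\ell\}$, then by minimality no other clause contains $\ell$, and $Y|_\ell$ is MU of deficiency $1$. Take the cascade for $Y|_\ell$ and put $\ell$ at the beginning of its ordering, with reason $\{\ell\}$. This cascade covers $Y$ and has no additional seeds.

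Otherwise every clause has at least two literals. Take $x,Y_0,Y_1$ from Proposition~\ref{prop:split}(a). Since $|V(Y_i)|=|Y_i|$, the incidence graph of $Y_i$ has $2|Y_i|$ vertices and at least $2|Y_i|$ edges, so $\nu(Y_i)\ge1$. The cascades for $Y_0|_{\ol x}$ and $Y_1|_x$ use disjoint sets of variables. Their union, with the additional seeds $x$ and $\ol x$, is a cascade which covers $Y$. Its number of seeds is at most
\[
2+2(\nu(Y_0)-1)+2(\nu(Y_1)-1)\le2(\nu(Y)-1).
\]

For $\delta(Y)\ge2$ we use induction on $\delta(Y)$. Take $x$ from Proposition~\ref{prop:split}(b). For $\ell\in\{x,\ol x\}$, choose $Z_\ell\subseteq Y$ such that no clause of $Z_\ell$ contains $\ell$ and $Z_\ell|_\ell$ is MU. Then $Z_x\cup Z_{\ol x}$ is unsatisfiable, so it equals $Y$. Each $Z_\ell|_\ell$ is covered by at most $2^{\delta(Y)-2}$ cascades with at most $2\nu(Y)+\delta(Y)-2$ seeds each. Adding the seed $\ell$ to each of these cascades gives a cover of $Z_\ell$. \qed

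\subsection{Proof of Lemma~\ref{lem:trace}}\label{sec:trace}

Fix a set $X$ of $x\le(R+1)g$ variables and scripts $S_0,S_1,\dots,S_R$ based in $X$. We perform their runs one after another, exposing $F$ as we go. The first examination of a possible clause is called a \emph{query}. Given the past, each query succeeds with probability $p$.

A variable is \emph{known} if it belongs to $X$ or to a clause found so far. A query is \emph{internal} if all its variables are known when it is made, and \emph{external} otherwise. Every variable in a list is known, so a successful external query makes exactly one variable known and leads to a proposal. Hence at most $x+(R+1)(t_0+g)=O(L)$ variables ever become known, and deterministically there are $O(L^k)$ internal queries.

Let $H$ be the number of successful internal queries, and put $z:=gn/L^2$.

\begin{claim}\label{claim:tail}
Uniformly in $X$, in the scripts and in the integer $h$,
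\begin{align*}
\pr[H\ge h]&\le z^{-h}e^{o(L)},\\
\pr[H\ge h\text{ and the run of $S_0$ is long}]&\le z^{-h}e^{-TI(\theta)+o(L)}.
\end{align*}
\end{claim}

\begin{proof}
For $t\le t_0$, let $Z_t$ be the number of successful external queries in step $t$ of the run of $S_0$, with $Z_t=0$ if there is no such step. A clause examined in step $t$ consists of $\ol{\ell_t}$, the negations of $k-2$ earlier entries and one further literal. By~\eqref{eq:mu}, this step therefore has at most $2n\binom{t-1}{k-2}\le\mu_t/p$ queries. Note that $\mu_t<1$, since $t_0<T$.

Give weight $z$ to each internal query, weight $1/\mu_t$ to each external query in step $t$ of the run of $S_0$, and weight $1$ to all other queries. Let $\omega_j$ be the weight of the $j$-th query, and let $\xi_j$ be the indicator of its success. Since $\omega_j$ is determined by the past, the partial products of
\[
\prod_j\frac{\omega_j^{\xi_j}}{1+p(\omega_j-1)}
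\]
form a martingale with mean $1$. The internal queries contribute at most $pz\cdot O(L^k)=O(g)$ to $\sum_jp(\omega_j-1)$, and the external queries of step $t$ contribute at most $1-\mu_t$. Writing $\beta_t=\ln(1/\mu_t)$, we obtain
\begin{equation}\label{eq:mgf}
\EE\left[z^H\exp\Big(\sum_{t\le t_0}\beta_tZ_t\Big)\right]\le\exp\Big(O(g)+\sum_{t\le t_0}(1-\mu_t)\Big).
\end{equation}
If instead all external queries have weight $1$, we obtain $\EE[z^H]\le e^{O(g)}$. As $z>1$ and $g=o(L)$, Markov's inequality gives the first bound.

Now let $a=2(R+1)g$. In the run of $S_0$, at most $a$ entries of the list have their variable in $X$. Any other variable in the list occurs there only once, and was made known by a successful external query. If the run is long, then for each $t\le t_0$ either step $t$ takes place, or the run has already stopped with $t_0$ entries. In both cases the list has at least $t$ entries by then, so
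\[
Z_1+\dots+Z_t\ge\max\{t-a,0\}\qquad\text{for all }t\le t_0.
\]
The $\beta_t$ are positive and decreasing, so summation by parts gives $\sum_{t\le t_0}\beta_tZ_t\ge\sum_{a<t\le t_0}\beta_t$. Moreover
\[
\sum_{t\le a}\beta_t\le(k-2)\,a\ln(eT/a)=o(L).
\]
By~\eqref{eq:mgf} and Markov's inequality, the second probability in the claim is at most
\[
z^{-h}\exp\Big(-\sum_{t\le t_0}\psi(\mu_t)+o(L)\Big).
\]
Finally, $\sum_{t\le t_0}\psi(\mu_t)=\sum_{t\le t_0}f(t/T)=TI(\theta)+o(L)$, because $f$ is monotone and integrable.
\end{proof}

Suppose that the runs find every clause of some $U\subseteq F$ with $X\subseteq V(U)$. The clauses of $U$ whose queries were external make distinct variables of $V(U)\setminus X$ known. There are thus at most $|V(U)|-x$ of them, and so
\begin{equation}\label{eq:debt}
H\ge|U|-(|V(U)|-x)=x+\delta(U).
\end{equation}

We now take a union bound over $X$ and the scripts. For a given $X$, the number of choices for the scripts is at most
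\[
\bigg(4^x\sum_{j\le g}\binom{t_0+g}{j}\bigg)^{R+1}=e^{o(L)}.
\]
Furthermore, for $1\le x\le(R+1)g$ we have
\[
\binom nxz^{-x}\le\left(\frac{eL^2}{xg}\right)^x\le\exp\big(O(g\ln(L/g))\big)=e^{o(L)},
\]
while for $x=0$ the left-hand side equals $1$.

Let $U$ be traceable, and let $S_1,\dots,S_R$ be scripts which show this, padded with empty scripts if necessary. If $U$ violates (a), let $S_0$ be empty. If $U$ violates (b), let $S_0$ be a script based in $V(U)$ with a long run. In either case let $X\subseteq V(U)$ be the set of all seed variables.

By~\eqref{eq:debt}, a violation of (a) gives $H\ge x+1$. By Claim~\ref{claim:tail}, the total probability of this is at most $z^{-1}e^{o(L)}=n^{-1+o(1)}$. A violation of (b) gives $H\ge x-(w-1)$ together with a long run of $S_0$. By~\eqref{eq:barrier}, the total probability of this is at most
\[
z^{w-1}e^{-TI(\theta)+o(L)}\le n^{\,w-1-\lambda I(\theta)/I(1)+o(1)},
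\]
which tends to $0$ by~\eqref{eq:theta}. \qed

\subsection{Proof of Lemma~\ref{lem:sparse}}\label{sec:sparse}

Let $s\le(2R+2)T$ and $v\le ks$. By~\eqref{eq:barrier} there is a constant $c\ge1$ with $2^kv^{k-1}p\le cL/n$ and $2^kv^kp\le cL^2/n$. We count subformulas with $v$ variables and $s$ clauses which contain $D\ge0$ clause-disjoint cycles using $j$ clauses in total.

There are at most $n^v/v!$ choices for the variables, and at most $2^j$ choices for the sequence of lengths of the cycles. A cycle through $i$ clauses is determined by its $i$ variables, together with the other $k-2$ variables and the signs of each clause. This gives at most $(2^kv^{k-1})^i$ choices. Each collection of cycles is counted at least $D!$ times. The expected number of such subformulas of $F$ is therefore at most
\[
\frac{n^v}{v!}\cdot\frac{(2cL/n)^j}{D!}\cdot\frac{(cL^2/n)^{s-j}}{(s-j)!}
=\left(\frac nL\right)^{v-s}\frac{L^v}{v!}\cdot\frac{(2c)^j}{D!}\cdot\frac{(cL)^{s-j}}{(s-j)!}
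\le\left(\frac nL\right)^{v-s}\frac{e^{O(L)}}{D!}.
\]
For (a), take $D=0$ and $s-v>g/2$. For (b), take $D=\lceil g/5\rceil$ and $v-s\le w$, and note that $\ln D!=\Omega(L\sqrt{\ln L})$. In both cases the bound is $n^{-\omega(1)}$, and there are only $O(L^3)$ triples $(v,s,j)$. \qed

\subsection{Proof of Theorem~\ref{thm:main}(i)}\label{sec:subproof}

Assume that $F$ satisfies the conclusions of Lemmas~\ref{lem:trace} and~\ref{lem:sparse}. The rest of the argument is deterministic. We begin by turning cascades into scripts.

\begin{claim}\label{claim:script}
Let $P$ be a cascade in $F$ with seed set $A$, where $|A|\le g/2$ and $|P\setminus A|\le2RT$. Then there is a script $(A,J)$ whose run is long or finds every clause of $F$ reached by $P$.
\end{claim}

\begin{proof}
Perform a run from $A$ in which a proposal $\ell$ is rejected precisely when $\ol\ell\in P$. For $a\in P\setminus A$, the literal $\ol a$ is not a seed and is rejected whenever it is proposed, so it never enters the list. Consequently the reason for $a$ cannot propose any literal other than $a$.

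Suppose that a $(g+1)$-th rejection occurs. Let $u\le t_0$ be the number of literals outside $P$ which have been appended by then. Let $G$ consist of the clauses which proposed these $u$ literals, the $g+1$ clauses whose proposals were rejected, and the reasons for the literals of $P\setminus A$. By the previous paragraph, these clauses are all distinct. Each of their variables belongs to $V(P)$ or to one of the $u$ appended literals. Hence
\[
\delta(G)\ge\big(u+g+1+|P\setminus A|\big)-\big(|P|+u\big)=g+1-|A|>g/2.
\]
Since $|G|\le(2R+2)T$, this contradicts Lemma~\ref{lem:sparse}(a).

There are thus at most $g$ rejections, and our run is the run of a script $(A,J)$. Suppose that it is short. We show by induction along the ordering of the cascade that its final list contains $P$. By the induction hypothesis, the reason for $a$ is reached by the final list, so it is found. At that moment either $a$ is already in the list, or it is proposed and accepted. Hence the run finds every clause of $F$ reached by $P$.
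\end{proof}

\begin{definition}
A \emph{witness} for a clause $C$ is a subformula $W\subseteq F$ such that
\begin{enumerate}[(W1)]
\item every literal of $C$ occurs in $W$, and no literal of $\ol C$ does;
\item $W|_{\ol C}$ is MU;
\item there are at most $2^{w-1}$ scripts based in $V(W)$ whose runs together find every clause of $W$.
\end{enumerate}
\end{definition}

A witness $W$ for $\square$ would be traceable, and would have $\delta(W)\ge1$ by Tarsi's lemma. This contradicts Lemma~\ref{lem:trace}(a), so the following claim completes the proof.

\begin{claim}
Every clause in the output of the $(w,K)$-consistency algorithm on $F$ has a subclause with a witness.
\end{claim}

\begin{proof}
If $C\in F$, then $\{C\}$ is a witness for $C$. Indeed, the run of $(\ol C,\emptyset)$ finds $C$ in step $k-1$, before any proposal is made.

Now let $C$ be added by the algorithm. It is implied by at most $3^K$ earlier clauses, and by induction we may replace these by subclauses which have witnesses. Let $C_1,\dots,C_r$ be a minimal collection of these subclauses which implies $C$. By minimality, no $C_i$ meets $\ol C$, and the clauses $C_i\setminus C$ form an MU formula. Let $W_i$ be a witness for $C_i$, and put
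\[
U:=W_1\cup\dots\cup W_r\subseteq F,\qquad N:=V(U)\setminus V(C).
\]
Since $r2^{w-1}\le R$, the formula $U$ is traceable. By Lemma~\ref{lem:trace}(a),
\begin{equation}\label{eq:Usize}
|U|\le|V(U)|\le R(t_0+g)\le2RT.
\end{equation}

We show that $U$ has no autarky $\varphi$ with $V(\varphi)\subseteq N$. Suppose otherwise, and consider an index $i$ for which $V(\varphi)$ meets $V(W_i)$. Then $\varphi$ satisfies $C_i$. For if not, then by (W1) each clause of $W_i$ containing a variable of $\varphi$ is satisfied by $\varphi$ through a variable outside $V(C_i)$. Thus $\varphi$ restricts to an autarky of $W_i|_{\ol{C_i}}$, contrary to (W2). There is at least one such index, and $V(C_i)\subseteq V(W_i)$ for every $i$. So $\varphi$ satisfies at least one $C_i$, and it satisfies every $C_i$ with which it shares a variable. Since $V(\varphi)$ avoids $V(C)$, it restricts to an autarky of the MU formula formed by the clauses $C_i\setminus C$, which is impossible.

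We may therefore apply Proposition~\ref{prop:hall} to $U$ and $N$. Taking $G'=\emptyset$ gives $|U|\ge|N|+1$, so
\[
\delta(U)\ge1-|C|\ge-(w-1).
\]
By Lemma~\ref{lem:trace}(b), all scripts based in $V(U)$ have short runs. By~\eqref{eq:Usize} and Lemma~\ref{lem:sparse}(b), we have $\nu(U)\le g/5$.

The formula $U$ implies $C$. Let $W$ be a minimal subformula of $U$ which implies $C$, and let $C'$ consist of those literals of $C$ which occur in $W$. By minimality, $W$ satisfies (W1) and (W2) for $C'$. Put $Y=W|_{\ol{C'}}$. By~\eqref{eq:hall} and~\eqref{eq:Usize},
\[
\delta(Y)=|W|-|V(W)\cap N|\le|U|-|N|\le\delta(U)+|C|\le w.
\]
Apply Lemma~\ref{lem:cover} to $Y$, and add the literals of $\ol{C'}$ as seeds to each cascade. This covers $W$ by at most $2^{w-1}$ cascades in $W$. Each has at most $2g/5+2w\le g/2$ seeds and at most $2RT$ other literals. Claim~\ref{claim:script} turns these cascades into scripts based in $V(W)\subseteq V(U)$. Their runs are short, so together they find every clause of $W$. Thus (W3) holds, and $W$ is a witness for $C'$.
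\end{proof}

\section{Supercritical case: Proof of Theorem~\ref{thm:main}(ii)}\label{sec:super}

We now have $\lambda<w-1$. We divide the way through the bottleneck into $w-1$ stages of equal cost, and spend one level of lookahead on each stage. Define $\eta>0$ and $0=\theta_0<\theta_1<\dots<\theta_{w-1}=1$ by
\[
\frac{\lambda}{w-1}=1-3\eta,\qquad I(\theta_i)=\frac{i}{w-1}\,I(1).
\]
Let $s_i:=\lceil\theta_iT\rceil$ for $0\le i\le w-2$, and let $s_{w-1}=s^*:=\lceil L^3\rceil$. Since $I$ is continuous, and constant on $[1,\infty)$, it follows from~\eqref{eq:barrier} that
\begin{equation}\label{eq:stagecost}
T\big(I(s_{i+1}/T)-I(s_i/T)\big)=(1-3\eta+o(1))L\qquad\text{for }0\le i\le w-2.
\end{equation}
Put $h_0=k-1$, and $h_i=1$ for $i\ge1$. The main step is the following lemma, which is proved in Section~\ref{sec:climb}. We deduce the theorem from it in Section~\ref{sec:final}.

\begin{lem}\label{lem:climb}
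Whp the following holds for every $0\le i\le w-2$ and every assignment $\alpha$ of size $s_i$. There are at least $s^*$ variables $x\notin V(\alpha)$ for which some assignment $\alpha_x\supseteq\alpha\cup\{x\}$ of size at least $s_{i+1}$ satisfies
\[
\hd(F|_{\alpha\cup\{x\}})\le\max\{h_i,\ \hd(F|_{\alpha_x})\}.
\]
\end{lem}

\subsection{Crossing the bottleneck in stages}\label{sec:climb}

\subsubsection{A single attempt}

We propagate in batches of $b:=\lceil\sqrt L\rceil$ literals.

\medskip
\begin{algorithm}[H]
\SetAlgoLined
\textbf{Input:} An assignment $\alpha$, a literal $\ell$ whose variable is not in $V(\alpha)$, a set $Q$ of further variables, and a target size $s'$.\\
Set $E_0=\alpha$, $B_0=\{\ell\}$ and $j=0$.\\
\While{$|E_j\cup B_j|<s'$}{
Examine all possible clauses consisting of one literal of $\ol{B_j}$, $k-2$ literals of $\ol{E_j}$, and one literal on $Q$. If such a clause is in $F$, call its literal on $Q$ \emph{forced}.\\
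If fewer than $b$ variables have a forced literal, stop and report failure.\\
Let $B_{j+1}$ consist of $b$ forced literals on distinct variables, and remove these variables from $Q$.\\
Set $E_{j+1}=E_j\cup B_j$ and proceed to round $j+1$.
}
\textbf{Output:} The assignment $E_j\cup B_j$.
\caption{{\sc The Growth Algorithm}}
\end{algorithm}
\medskip

The output is obtained from $\alpha\cup\{\ell\}$ by unit propagation. A clause examined in round $j$ has exactly one variable outside $V(E_{j+1})$, while a clause examined in a later round has at least two. Hence no clause is examined twice.

\begin{lem}\label{lem:attempt}
Let $|\alpha|=s$, where $k-2\le s<s'\le s^*$, and let $|Q|\ge n-n^{1-\eta/2}$. Uniformly over such inputs, the growth algorithm succeeds with probability at least
\[
\exp\Big(-T\big(I(s'/T)-I(s/T)\big)-o(L)\Big).
\]
\end{lem}

\begin{proof}
Let $e_j=|E_j|$, so that $e_0=s$ and $e_j=s+1+(j-1)b$ for $j\ge1$. Given the past, the number of variables with a forced literal in round $j$ has distribution $\Bi(n_j,q_j)$, where
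\[
n_j=(1-o(1))n\qquad\text{and}\qquad q_j=1-(1-p)^{2|B_j|\binom{e_j}{k-2}}\ge p.
\]
Each of the rounds $0$ and $1$ therefore succeeds with probability at least
\[
\binom{n_j}{b}p^b(1-p)^n\ge\left(\frac{n_jp}{b}\right)^b(1-np)=e^{-O(b\ln L)}=e^{-o(L)}.
\]

For $j\ge2$ we have $b\le e_j\le s^*$, so~\eqref{eq:mu} gives $n_jq_j=(1+o(1))b\mu_{e_j}$ uniformly. If $\mu_{e_j}>3$, then round $j$ fails with probability at most $e^{-b/4}$ by~\eqref{eq:chernoff}. There are at most $s^*$ such rounds, so the product of their success probabilities is $1-o(1)$.

There remain $O(T/b)$ rounds with $j\ge2$ and $\mu_{e_j}\le3$. For such a round let $M=\min\{n_jq_j,b\}$. Using $b!\le e\sqrt b\,(b/e)^b$, its success probability is at least
\[
\pr\big[\Bi(n_j,M/n_j)=b\big]=(1+o(1))\frac{e^{-M}M^b}{b!}\ge e^{-b\psi(M/b)-o(b)}=e^{-bf(e_j/T)-o(b)}.
\]
The error terms add up to $o(L)$. The intervals $(e_j-b,e_j]$ are disjoint and contained in $[s,s']$, and $f$ is non-increasing. Hence the sum of $bf(e_j/T)$ over these rounds is at most
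\[
\int_s^{s'}f(t/T)\,dt=T\big(I(s'/T)-I(s/T)\big).\qedhere
\]
\end{proof}

\subsubsection{Starting from one literal}

Unit propagation cannot begin until $k-1$ literals have been set, whereas in the first stage we only have one. We obtain the missing literals from subformulas of bounded size.

\begin{lem}\label{lem:start}
Let $x$ be a variable and let $Q$ be a set of at least $n/2$ other variables. There is an event of probability at least $L^{-O(1)}$, depending only on the clauses which consist of $\ol x$ and $k-1$ literals on $Q$, on which these clauses determine distinct variables $y_1,\dots,y_{k-1}\in Q$ with
\[
\hd\big(F|_{\{x,\ol{y_j}\}}\big)\le k-2\qquad\text{for all }j.
\]
\end{lem}

\begin{proof}
Consider the complete binary tree of depth $k-2$, which has $q=2^{k-2}$ leaves and $q-1$ inner nodes. A \emph{labelling} chooses a variable $y$ and a variable $z_v$ for each inner node $v$. These $q$ labels are taken from $q$ prescribed disjoint subsets of $Q$, one for each label, of size $n'=\lfloor n/(2kq)\rfloor$. To each leaf we associate a clause. It contains $\ol x$ and $y$, and for each inner node $v$ on the path to the leaf it contains $z_v$ or $\ol{z_v}$, according to whether the path turns left or right at $v$. If all $q$ clauses lie in $F$, then branching along the tree shows that $\hd(F|_{\{x,\ol y\}})\le k-2$.

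Let $N$ be the number of labellings whose clauses all lie in $F$. Then $\kappa:=\EE N=(n'p)^q=L^{-\Theta(1)}$. Suppose that two labellings share exactly $j$ clauses, where $0<j<q$. The paths to the corresponding leaves form a subtree with $j-1$ branching nodes and, as $j<q$, at least one further inner node. Counting $y$ as well, the two labellings agree in at least $j+1$ labels. Therefore
\[
\EE N^2\le\kappa+\kappa^2\bigg(1+\sum_{j=1}^{q-1}O\Big(\frac1{n'(n'p)^j}\Big)\bigg)\le\kappa+2\kappa^2,
\]
and $\pr[N>0]\ge\kappa/(1+2\kappa)$ by the Cauchy--Schwarz inequality. We apply this $k-1$ times on disjoint sets of variables. The resulting events are independent.
\end{proof}

\subsubsection{Proof of Lemma~\ref{lem:climb}}

Fix $i$ and $\alpha$. We make $\lceil n^{1-\eta}\rceil$ attempts in succession. Initially all variables outside $V(\alpha)$ are \emph{available}. Each attempt begins by choosing an available variable $x$ and making it unavailable.

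If $i\ge1$, we run the growth algorithm with assignment $\alpha$, literal $x$ and target size $s_{i+1}$, where $Q$ is the set of available variables. If it succeeds, let $\alpha_x$ be its output. By~\eqref{eq:hardness}, a formula $G$ with a unit clause $\{\ell\}$ satisfies $\hd(G)\le\max\{1,\hd(G|_\ell)\}$. So $\alpha_x$ is as required.

If $i=0$, then $\alpha=\emptyset$, and we first apply Lemma~\ref{lem:start} to $x$ and the set of available variables. If its event occurs, we make $y_1,\dots,y_{k-1}$ unavailable. We then run the growth algorithm on the available variables with assignment $\{y_1,\dots,y_{k-2}\}$, literal $y_{k-1}$ and target size $s_1$. If this succeeds, let $\alpha_x$ be its output together with $x$. Branching on $y_1,\dots,y_{k-1}$ in turn, and using~\eqref{eq:hardness} and the monotonicity of hardness, we get
\[
\hd(F|_x)\le\max\big\{k-1,\ \hd(F|_{\{x,y_1,\dots,y_{k-1}\}})\big\}\le\max\{k-1,\ \hd(F|_{\alpha_x})\}.
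\]

After each attempt, the variables of all its batches become unavailable. In total only $O(n^{1-\eta}L^3)$ variables are lost, so Lemma~\ref{lem:attempt} always applies. Every clause examined in an attempt contains a variable which this attempt makes unavailable, and contains no variable made unavailable by an earlier attempt. Hence no clause is examined twice.

By Lemmas~\ref{lem:attempt} and~\ref{lem:start} and by~\eqref{eq:stagecost}, each attempt succeeds, given the past, with probability at least $n^{-1+3\eta-o(1)}\ge n^{-1+2\eta}$. The number of successes thus dominates a binomial random variable with mean at least $n^\eta$. By~\eqref{eq:chernoff}, it is smaller than $s^*$ with probability at most $\exp(-n^\eta/8)$. For each $i\le w-2$ there are at most $(2n)^{s_i}=e^{O(L^2)}$ choices of $\alpha$, so a union bound completes the proof. \qed

\subsection{Reaching a contradiction}\label{sec:final}

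Well beyond the bottleneck, unit propagation succeeds from every starting assignment.

\begin{lem}\label{lem:large}
Whp $\hd(F|_\alpha)\le1$ for every assignment $\alpha$ of size at least $s^*$.
\end{lem}

\begin{proof}
By monotonicity it suffices to consider $|\alpha|=s^*$. Fix $\alpha$ and put $B_0=\alpha$. As long as $|B_j|<n^{2/3}$, examine the possible clauses consisting of $k-1$ literals of $\ol{B_j}$ and one literal whose variable is not in $V(B_0\cup\dots\cup B_j)$. The number of variables which receive a unit clause in this way is binomial, with mean at least
\[
\frac n4\min\left\{1,\ p\binom{|B_j|}{k-1}\right\}=\Omega\big(|B_j|L^2\big).
\]
Here we used~\eqref{eq:barrier} and $|B_j|\ge L^3$. By~\eqref{eq:chernoff}, with probability $1-e^{-\Omega(L^5)}$ we can choose a set $B_{j+1}$ of $2|B_j|$ forced literals on distinct new variables.

After $O(L)$ such rounds we have $|B_j|\ge n^{2/3}$. The probability that $F$ has no clause contained in $\ol{B_j}$ is then at most $\exp\big(-p\binom{|B_j|}k\big)\le e^{-\sqrt n}$. No clause has been examined twice. So unit propagation refutes $F|_\alpha$ with probability $1-e^{-\Omega(L^5)}$, while there are only $(2n)^{s^*}=e^{O(L^4)}$ choices of $\alpha$.
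\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Assume the conclusions of Lemmas~\ref{lem:climb} and~\ref{lem:large}. We prove by downward induction on $i$ that
\[
\hd(F|_\alpha)\le w-i\qquad\text{whenever }|\alpha|\ge s_i.
\]
For $i=w-1$ this is Lemma~\ref{lem:large}. Let $i\le w-2$. By monotonicity we may assume that $|\alpha|=s_i$. Let $x_1,\dots,x_{s^*}$ be variables given by Lemma~\ref{lem:climb}. Since $w\ge k$, we have $h_i\le w-i-1$, so the induction hypothesis gives $\hd(F|_{\alpha\cup\{x_j\}})\le w-i-1$ for each $j$.

Put $\alpha^{(j)}=\alpha\cup\{\ol{x_1},\dots,\ol{x_j}\}$. Branching on $x_j$ and using monotonicity, we obtain
\[
\hd(F|_{\alpha^{(j-1)}})\le\max\{w-i,\ \hd(F|_{\alpha^{(j)}})\}.
\]
By Lemma~\ref{lem:large} we have $\hd(F|_{\alpha^{(s^*)}})\le1$, and so $\hd(F|_\alpha)\le w-i$.

The case $i=0$ says that $\hd(F)\le w$. By Proposition~\ref{prop:simulation}(a), the $(w,K)$-consistency algorithm refutes $F$.
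\end{proof}

\section{Concluding remarks}\label{sec:concluding}

\subsection{Growing width}
Our results concern fixed $w$. It is natural to conjecture that the width, clause space and hardness of $F_3(n,\Delta n)$ are all $(1+o(1))\frac{n}{3\Delta\ln\Delta}$ whp, whenever $\Delta\to\infty$ and $\Delta=o(n/\ln n)$. Our subcritical argument does not give this. It uses $2^{w-1}$ runs for each witness, and the union bound in Lemma~\ref{lem:trace} cannot absorb these unless $w$ grows very slowly.

\subsection{Resolution width}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:simulation}, the threshold for refuting $F_3(n,m)$ by ordinary resolution of width $w\ge4$ lies asymptotically between $\frac{n^2}{3(w-1)\ln n}$ and $\frac{n^2}{3(w-2)\ln n}$. The gap arises because resolution needs one additional literal to simulate a step of unit propagation. We do not know the exact constant in this case.

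\subsection{The critical window}
Both halves of the proof estimate the probability of crossing the bottleneck only up to a factor $n^{o(1)}$. It would be interesting to find the second term of the threshold. In particular, does it distinguish lookahead from local consistency, and does it depend on $K$?

\end{document}
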